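\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\av}[1]{\Big[\!\!\Big[#1\Big]\!\!\Big]}

\begin{document}

\title{The Mueller--Ho Square Phase without the Lattice Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi_1,\psi_2$ be bounded functions in the lowest Landau level, each of mean density one, and let $\E_\alpha(\psi_1,\psi_2)$ be the mean of $\frac12(|\psi_1|^4+|\psi_2|^4)+\alpha|\psi_1\psi_2|^2$. The Mueller--Ho conjecture, proved by Luo and Wei, describes the minimizers when the vortices of the two components are assumed to form translates of a single lattice. We remove this assumption on part of the square phase: with no condition on the vortices,
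\[
 \min_{\psi_1,\psi_2}\E_\alpha(\psi_1,\psi_2)=\frac{\sqrt\pi}{\Gamma(3/4)^2}\Big(1+\frac{\alpha}{\sqrt2}\Big)
 \qquad\hbox{for}\quad 0.64\le\alpha\le0.86,
\]
and the pair of interlaced square lattices is the only periodic minimizer. The proof is based on an explicit sum rule and requires no computer assistance.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the main results}

For $s>0$, $z$ in the upper half-plane $\mathbb H$ and $(a,b)\in\R^2$, set
\[
 \theta(s;z)=\sum_{m,n\in\Z}e^{-\frac{\pi s}{\Im z}|mz-n|^2},\qquad
 J(z;a,b)=\sum_{m,n\in\Z}e^{-\frac{\pi}{\Im z}|mz-n|^2}\cos2\pi(ma+nb).
\]
Montgomery \cite{Mon} showed that $\theta(s;\cdot)$ is smallest at the triangular lattice $z=e^{i\pi/3}$. In their study of rotating two-component Bose--Einstein condensates, Mueller and Ho \cite{MH} arrived at the functional
\[
 E_\alpha(z;a,b)=\theta(1;z)+\alpha J(z;a,b)
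\]
and predicted its minimizers. Luo and Wei treated the displacement $(1/2,1/2)$ in \cite{LW1}, and then the whole problem in \cite{LW2}.

\begin{thmA}[Luo and Wei \cite{LW2}]
There are $\alpha_a=0.1723\cdots$, $\alpha_b=0.3732\cdots$ and $\alpha_c=0.9256\cdots$ such that, up to symmetry, the minimizer of $E_\alpha$ is $(e^{i\pi/3};1/3,1/3)$ for $0<\alpha<\alpha_a$. For $\alpha_a<\alpha\le1$ the displacement is $(1/2,1/2)$, and the lattice is rhombic on $(\alpha_a,\alpha_b)$, square on $[\alpha_b,\alpha_c]$ and rectangular on $(\alpha_c,1]$, with $z=i\sqrt3$ at $\alpha=1$.
\end{thmA}

The critical points of $J(z;\cdot,\cdot)$ have since been classified by Chen, Long and Zhang \cite{CLZ}.

The functional $E_\alpha$ is the restriction of the condensate energy to a four-parameter family of trial states. To define the full energy, let $\mathcal L$ be the space of bounded functions $f(x)e^{-\pi|x|^2/2}$ on $\C$ with $f$ entire. This is the lowest Landau level, and the zeros of $f$ are the vortices. It is invariant under the magnetic translations
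\[
 T_h\psi(x)=e^{\pi i\Im(\bar hx)}\psi(x-h).
\]
Let $Q_R$ be the centered square of side $R$. A \emph{state} is a pair $\psi=(\psi_1,\psi_2)$ of elements of $\mathcal L$ with $R^{-2}\int_{Q_R}|\psi_j|^2\to1$ for $j=1,2$. Its energy, and the ground state energy, are
\[
 \E_\alpha(\psi)=\liminf_{R\to\infty}\frac1{R^2}\int_{Q_R}\Big(\frac{|\psi_1|^4+|\psi_2|^4}2+\alpha|\psi_1\psi_2|^2\Big),
 \qquad e(\alpha)=\inf_\psi\E_\alpha(\psi).
\]
A state is \emph{periodic} if $|\psi_1|$ and $|\psi_2|$ have a common lattice of periods. A period cell may have any shape and contain any number of vortices.

For a lattice $\Lambda$ of covolume one, a theta function gives $\psi_\Lambda\in\mathcal L$ with $\Lambda$-periodic modulus, mean density one, and simple zeros exactly on $\Lambda$; see \cite{ABN}. The energies of the states $(\psi_\Lambda,T_h\psi_\Lambda)$ are the numbers $E_\alpha(z;a,b)$. Thus $e(\alpha)\le\min E_\alpha$, and the prediction of Mueller and Ho describes the true ground state only if
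\begin{equation}\label{eq:conj}
 e(\alpha)=\min_{z\in\mathbb H,\,(a,b)\in\R^2}E_\alpha(z;a,b).
\end{equation}
Theorem A computes the right side but gives no lower bound for the left side.

For a single component, the lattice ansatz was recently removed by Di Fratta and Slastikov \cite{DS} and, independently, by Cheng \cite{Cheng}. Their result is the case $\alpha=0$ of \eqref{eq:conj}. Both proofs combine the linear programming bound of Cohn and Kumar \cite{CK} with the following result from a recent preprint.

\begin{thmB}[OpenAI {\cite[Theorem 1.2]{OAI}}]
Let $A$ be the triangular lattice of covolume one. For every $s>0$ there is a real radial Schwartz function $F_s$ on $\R^2$ such that $F_s(k)\le e^{-\pi s|k|^2}$ and $\widehat F_s(k)\ge0$ for all $k$, with equality on $A\setminus\{0\}$ and on $A^*\setminus\{0\}$, respectively.
\end{thmB}

Theorem B concerns the triangular lattice only. To our knowledge, \eqref{eq:conj} was not known for any $\alpha\in(0,1)$. Our main result proves it on an interval where the minimizer is square.

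\begin{theorem}[The square phase among all states]\label{thm:main}
Let $0.64\le\alpha\le0.86$. Then
\[
 e(\alpha)=E_\alpha(i;1/2,1/2)=\frac{\sqrt\pi}{\Gamma(3/4)^2}\Big(1+\frac\alpha{\sqrt2}\Big).
\]
A periodic state attains this value if and only if it equals $(\psi_{\Z^2},T_{(1+i)/2}\psi_{\Z^2})$, up to a rotation, a magnetic translation and a constant phase in each component.
\end{theorem}

The proof uses neither Theorem A nor Theorem B. With Theorem B we also obtain information on the remaining couplings.

\begin{theorem}\label{thm:rest}
Identity \eqref{eq:conj} holds for $\alpha=1$ and for $-1\le\alpha\le0$. For every $\alpha\in[0,1]$,
\[
 0.99\,\min E_\alpha\le e(\alpha)\le\min E_\alpha .
\]
\end{theorem}

The first assertion is a short extension of the argument in \cite{DS,Cheng}. We do not prove \eqref{eq:conj} for $\alpha\in(0,0.64)\cup(0.86,1)$. In particular, it remains open in the triangular and rhombic phases, and in the rest of the square phase. The endpoints in Theorem \ref{thm:main} come from our estimates and have no physical meaning.

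\subsection{Outline of the proof and organization}

We attach to a periodic state three functions $\Phi_2,\Phi_3,\Phi_4$ on $\mathbb H$. They transform under $\tau\mapsto-1/\tau$ as the squares of the Jacobi theta constants do, and
\[
 \E_\alpha(\psi)=\Phi_3(i)+\alpha\Phi_4(i).
\]
For one component, this representation is due to Nier \cite{Nier}, and the self-duality appears in \cite{Hal2,DS,Cheng}. The square state is also compatible with $\tau\mapsto\tau+1$. For a general state, the failure of this second symmetry is measured by three nonnegative functions $d_P,d_M,d_X$, and a contour integral expresses the excess energy in terms of them.

This type of argument comes from the Fourier interpolation of Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}, and from the analytic functionals and dispersion relations of the conformal bootstrap; see Hartman, Maz\'a\v c and Rastelli \cite{HMR}, Paulos \cite{Pau}, and, for systems, Ghosh, Kaviraj and Paulos \cite{GKP}. We derive the formula that we need from the beginning.

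The kernels in this formula can have the required signs only at $\alpha=1/\sqrt2$. To reach an interval we use two further inequalities, $N_2\ge0$ and $N_3\ge0$. Here $N_m$ is the weight of relative angular momentum $m$ in a pair of unlike particles, in the sense of Haldane \cite{Hal1}. Both weights vanish for the square state, so subtracting them corrects the kernels without loss. They also settle the case of equality, because $N_2=N_3=0$ reduces to the differential equation of the lemniscatic elliptic function.

Section \ref{sec:prelim} reduces the problem to periodic states and constructs the $\Phi_j$. Section \ref{sec:sum} proves the sum rule. Theorems \ref{thm:main} and \ref{thm:rest} are proved in Sections \ref{sec:square} and \ref{sec:tri}. The signs of the kernels are checked in Appendix \ref{app}.

\section{Preliminaries: periodic reduction and modular relations}\label{sec:prelim}

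In this section, we express the energy through three functions of the modular variable $\lambda$ and collect their positivity properties. We write $\psi_j=f_je^{-\pi|x|^2/2}$ and $k\cdot x=\Re(\bar kx)$, and $\langle\cdot\rangle$ denotes the mean over the plane.

\begin{lemma}[Periodic reduction]\label{lem:periodic}
The number $e(\alpha)$ is the infimum of $\E_\alpha$ over periodic states.
\end{lemma}

\begin{proof}
The Bargmann projection $\Pi$ has kernel $e^{\pi x\bar y-\pi(|x|^2+|y|^2)/2}$, of modulus $e^{-\pi|x-y|^2/2}$. It maps $L^\infty$ boundedly into $\mathcal L$, fixes $\mathcal L$, and commutes with every $T_h$. For a state $\psi$ and an even integer $R$, put
\[
 \psi_j^R=\Pi\sum_{\gamma\in R\Z^2}T_\gamma(\mathbf 1_{Q_R}\psi_j).
\]
The $T_\gamma$ form a group, so $|\psi_j^R|$ is $R\Z^2$-periodic. The functions $\psi_j^R$ are uniformly bounded, and
\[
 \int_{Q_R}|\psi_j^R-\psi_j|\le C\int_{Q_R}\int_{\C\setminus Q_R}e^{-\pi|x-y|^2/2}\,dy\,dx=O(R).
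\]
Hence the averages of the densities and of the energy over $Q_R$ change by $O(1/R)$. Normalize both components, and let $R\to\infty$ along even integers realizing the lower limit.
\end{proof}

From now on $\psi$ is periodic, with period lattice $\Lambda$. For $\gamma\in\Lambda$ the meromorphic function $T_\gamma\psi_j/\psi_j$ has modulus one, so it is constant. Therefore $\psi_j\bar\psi_l$ is periodic up to a character of $\Lambda$, and
\[
 \psi_j\bar\psi_l=\sum_kA_{jl}(k)\,e^{-\pi|k|^2/2}e^{2\pi ik\cdot x},
\]
where $k$ runs over $\Lambda^*$ if $j=l$, and over a coset of $\Lambda^*$ otherwise. Expand
\[
 f_j(x+\xi)f_l(x-\xi)=\sum_{m\ge0}B^{jl}_m(x)\xi^m,\qquad
 N_m^{jl}=\frac{m!}{(2\pi)^m}\big\langle|B_m^{jl}|^2e^{-2\pi|x|^2}\big\rangle\ge0 .
\]
We abbreviate $N_m=N_m^{12}$, and write $L_m$ for the Laguerre polynomials.

\begin{proposition}[Pair amplitudes]\label{prop:pair}
We have $A_{jl}(k)=\langle(T_{ik}\psi_j)\bar\psi_l\rangle$, so that $|A_{jl}|\le1$. Moreover,
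\begin{equation}\label{eq:N}
\begin{aligned}
 N_m^{jl}&=\sum_kA_{jj}(k)\overline{A_{ll}(k)}\,L_m(2\pi|k|^2)e^{-\pi|k|^2}\\
 &=(-1)^m\sum_k|A_{jl}(k)|^2L_m(2\pi|k|^2)e^{-\pi|k|^2}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho_{jl}(x,x')=f_j(x)\overline{f_l(x')}e^{-\pi x\bar x'}$. For a frequency $k$, the function
\[
 x\mapsto\rho_{jl}(x+\eta,x)\,e^{-\pi i(\bar k(x+\eta)+k\bar x)}
\]
is periodic and holomorphic in $\eta$. Its $\partial_\eta$ and $\partial_x$ derivatives agree, so its mean does not depend on $\eta$. Comparing $\eta=0$ with $\eta=-ik$ gives the formula for $A_{jl}$. Consequently
\[
 \rho_{jl}(x,x')=\sum_kA_{jl}(k)e^{-\pi|k|^2/2}e^{\pi i(\bar kx+k\bar x')},
\]
since both sides are holomorphic in $(x,\bar x')$ and agree when $x=x'$.

Let $B(\xi)=f_j(x+\xi)f_l(x-\xi)e^{-\pi|x|^2}$. Grouping the four factors in two ways,
\[
\begin{aligned}
 B(\xi)\overline{B(\xi')}
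 &=e^{2\pi\xi\bar\xi'}\rho_{jj}(x+\xi,x+\xi')\,\rho_{ll}(x-\xi,x-\xi')\\
 &=e^{-2\pi\xi\bar\xi'}\rho_{jl}(x+\xi,x-\xi')\,\rho_{lj}(x-\xi,x+\xi').
\end{aligned}
\]
The means in $x$ of these two expressions are
\[
 \sum_kA_{jj}\overline{A_{ll}}\,e^{-\pi|k|^2}e^{2\pi\xi\bar\xi'+2\pi i(\bar k\xi+k\bar\xi')},\qquad
 \sum_k|A_{jl}|^2e^{-\pi|k|^2}e^{-2\pi\xi\bar\xi'+2\pi i(\bar k\xi-k\bar\xi')}.
\]
The coefficient of $(\xi\bar\xi')^m$ in $e^{2\pi\xi\bar\xi'+2\pi i(\bar k\xi+k\bar\xi')}$ is $(2\pi)^mL_m(2\pi|k|^2)/m!$. This gives \eqref{eq:N}.
\end{proof}

Define the positive measures
\[
 P=\tfrac14\sum_k|A_{11}+A_{22}|^2\delta_k,\quad
 M=\tfrac14\sum_k|A_{11}-A_{22}|^2\delta_k,\quad
 X=\sum_k|A_{12}|^2\delta_k .
\]
Then $P(\{0\})=1$ and $M(\{0\})=0$. Let $\Phi_3(\tau),\Phi_4(\tau),\Phi_2(\tau)$ be the integrals of $e^{\pi i\tau|k|^2}$ against $P+M$, $P-M$, $X$, respectively. Parseval's identity gives
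\begin{equation}\label{eq:energy}
 \E_\alpha(\psi)=\Phi_3(i)+\alpha\Phi_4(i).
\end{equation}
For $(\psi_\Lambda,T_h\psi_\Lambda)$ we have $|A_{11}|=1$ and $A_{22}=e^{-2\pi ik\cdot h}A_{11}$ on $\Lambda^*=i\Lambda$, so \eqref{eq:energy} is the Mueller--Ho functional.

Put $\omega=(\tau-i)/(\tau+i)$. Then
\[
 \sum_{m\ge0}L_m(2\pi|k|^2)e^{-\pi|k|^2}\omega^m=\frac{e^{\pi i\tau|k|^2}}{1-\omega},
\]
and $\omega\mapsto-\omega$ corresponds to $\tau\mapsto-1/\tau$. Thus \eqref{eq:N} yields
\begin{equation}\label{eq:modular}
 \Phi_3(-1/\tau)=\frac\tau i\Phi_3(\tau),\qquad
 \Phi_2(-1/\tau)=\frac\tau i\Phi_4(\tau),\qquad
 \frac{\Phi_4(\tau)}{1-\omega}=\sum_{m\ge0}N_m\omega^m .
\end{equation}

Let $\Theta_2,\Theta_3,\Theta_4$ be the squares of the Jacobi theta constants, with nome $e^{\pi i\tau}$. They satisfy the first two relations in \eqref{eq:modular}, and translation by one gives
\[
 \Theta_3(\tau+1)=\Theta_4(\tau),\qquad\Theta_4(\tau+1)=\Theta_3(\tau),\qquad\Theta_2(\tau+1)=i\Theta_2(\tau).
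\]
The function $\lambda=\Theta_2^2/\Theta_3^2=1-\Theta_4^2/\Theta_3^2$ maps $\{|\Re\tau|<1,\ |\tau\pm\frac12|>\frac12\}$ conformally onto $\Omega=\C\setminus((-\infty,0]\cup[1,\infty))$. We have
\[
 \lambda(i)=\frac12,\qquad\lambda(-1/\tau)=1-\lambda,\qquad\lambda(\tau+1)=\lambda^*:=\frac\lambda{\lambda-1}.
\]
Define holomorphic functions on $\Omega$ by
\[
 G_j(\lambda(\tau))=\frac{\Phi_j(\tau)}{\Theta_j(\tau)}-1,\qquad j=2,3,4.
\]
They are real on $(0,1)$ and continue across the open cuts from either side. The two boundary values have the same real part. For $0<\lambda<1$, set
\[
\begin{gathered}
 D_3=G_3(\lambda)-\Re G_4(\lambda^*),\qquad D_4=G_4(\lambda)-\Re G_3(\lambda^*),\\
 D_2=G_2(\lambda)-\Re G_2(\lambda^*).
\end{gathered}
\]

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item $G_3(1-\lambda)=G_3(\lambda)$ and $G_4(1-\lambda)=G_2(\lambda)$.
\item As $\lambda\to0$, $G_3$ and $G_4$ are $O(|\lambda|^\varepsilon)$ for some $\varepsilon>0$, and $G_2=O(|\lambda|^{-1/2})$. As $\lambda\to\infty$, every $G_j$ is $O(|\lambda|^{1/2})$.
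\item At $\tau=iy$,
\[
 \Theta_3D_3=d_P+d_M,\qquad\Theta_4D_4=d_P-d_M,\qquad\Theta_2D_2=d_X,
\]
where $d_P,d_M,d_X$ are the integrals of $e^{-\pi y|k|^2}$ against the positive measures
\[
 (1-\cos\pi|k|^2)P,\qquad(1+\cos\pi|k|^2)M,\qquad(1-\sin\pi|k|^2)X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:modular}, and part (3) from the formulas for $\Theta_j(\tau+1)$.

The atoms of $P,M,X$ are bounded and lie on cosets of $\Lambda^*$. Hence $|\Phi_j|\le C(1+1/\Im\tau)$, and $\Phi_3,\Phi_4$ tend to $1$ exponentially as $\Im\tau\to\infty$. Since $\lambda\sim16e^{\pi i\tau}$, this gives the bounds at $0$. Near $\lambda=\infty$ we have $\tau=\pm1-1/\tau'$ with $|\Re\tau'|\le1$ and $\Im\tau'\to\infty$. There $1/\Im\tau$, $|\Theta_2|$, $|\Theta_4|$ and $|\lambda|^{1/2}|\Theta_3|$ are all comparable to $|\tau'|$. This gives the bounds at infinity.
\end{proof}

The next lemma expresses $N_2$ and $N_3$ in the variable $\lambda$. For a function with Taylor series $g(\frac12+\epsilon)=\sum g_j\epsilon^j$, put
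\[
 \N_2[g]=g_2-g_1,\qquad\N_3[g]=g_1+g_2-g_3 .
\]

\begin{lemma}\label{lem:N}
There are absolute constants $C_2,C_3>0$ such that $N_2=C_2\,\N_2[G_4]$ and $N_3=C_3\,\N_3[G_4]$.
\end{lemma}

\begin{proof}
Let $\mathsf K=\mathsf K(\lambda)$ be the complete elliptic integral and $\mathsf K'=\mathsf K(1-\lambda)$. Since $\Theta_3=2\mathsf K/\pi$ and $\tau=i\mathsf K'/\mathsf K$,
\[
 \omega=\frac{\mathsf K'-\mathsf K}{\mathsf K'+\mathsf K},\qquad
 \frac{\Theta_4}{1-\omega}=\frac{\sqrt{1-\lambda}}\pi(\mathsf K'+\mathsf K).
\]
With $\lambda=\frac12+\epsilon$, both $\mathsf K$ and $\mathsf K'$ solve $\frac d{d\epsilon}\big((\frac14-\epsilon^2)\frac{dy}{d\epsilon}\big)=\frac y4$. Therefore, up to positive factors and errors $O(\epsilon^4)$,
\[
 \mathsf K'+\mathsf K=1+\tfrac12\epsilon^2,\quad
 \mathsf K'-\mathsf K=-\epsilon-\tfrac32\epsilon^3,\quad
 \omega=\eta,\quad\frac{\Theta_4}{1-\omega}=1+\eta,
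\]
where $\eta=-\epsilon-\epsilon^3$. By \eqref{eq:modular}, $N_2$ and $N_3$ are positive multiples of the coefficients of $\eta^2$ and $\eta^3$ in $(1+\eta)\big(1+G_4(\frac12-\eta+\eta^3)\big)$. These coefficients are $\N_2[G_4]$ and $\N_3[G_4]$.
\end{proof}

\section{A sum rule around the square lattice}\label{sec:sum}

In this section, we recover $G_3$ and $G_4$ from $D_2,D_3,D_4$. Fix $p,q\in\R$ and $0<w<1$, and put $w'=1-w$ and $n=p+q$. Define
\[
\begin{aligned}
 \nu_3&=p(\delta_w+\delta_{w'})+q(\delta_{-w/w'}+\delta_{1/w'}),\\
 \nu_4&=p(\delta_{-w/w'}+\delta_{-w'/w})+q(\delta_w+\delta_{1/w}).
\end{aligned}
\]
The measure $\nu_3$ is invariant under $a\mapsto1-a$, the measure $\nu_4$ is invariant under $a\mapsto1/a$, and $a\mapsto a^*$ exchanges them. Let
\[
 \kappa=-\int\log|a|\,d\nu_3,\qquad\phi_a(\lambda)=\frac{\log\lambda-\log|a|}{\lambda-a}.
\]
The following kernels are holomorphic on $\C\setminus(-\infty,0]$:
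\begin{equation}\label{eq:K}
\begin{aligned}
 K_3&=\int\phi_a\,d\nu_3-n\phi_1-\frac{n\log\lambda+\kappa}\lambda,\\
 K_4&=\int\phi_a\,d\nu_4-\frac{n\log\lambda+\kappa}\lambda,\qquad
 K_2=\int\phi_{1/a}\,d\nu_3-n\phi_1 .
\end{aligned}
\end{equation}
The identity $\lambda^{-2}\phi_a(1/\lambda)=\phi_{1/a}(\lambda)-\lambda^{-1}\log(\lambda|a|)$ gives
\begin{equation}\label{eq:inv}
 K_2(\lambda)=\lambda^{-2}K_3(1/\lambda),\qquad K_4(\lambda)=\lambda^{-2}K_4(1/\lambda).
\end{equation}

\begin{theorem}[Sum rule]\label{thm:sum}
For every periodic state,
\begin{equation}\label{eq:sum}
 \pi^2\big(pG_3(w)+qG_4(w)\big)=\int_0^1(K_3D_3+K_4D_4+K_2D_2)\,d\lambda .
\end{equation}
This identity may be differentiated in $w$ under the integral sign.
\end{theorem}

We apply Cauchy's theorem with the multipliers
\[
 H_3(u)=\frac{K_4(u^*)}{(1-u)^2},\qquad H_4(u)=\frac{K_3(u^*)}{(1-u)^2}.
\]
They are holomorphic off $[0,1]$, real on $\R\setminus[0,1]$, and $O(|u|^{-2})$ at infinity. Since $(1-u)^*=1/u^*$, \eqref{eq:inv} gives
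\begin{equation}\label{eq:Hsym}
 H_3(1-u)=H_3(u),\qquad H_4(1-u)=\frac{K_2(u^*)}{(1-u)^2}.
\end{equation}

\begin{lemma}[Three-term relations]\label{lem:three}
Let $\ell(u)=\log(1-1/u)$ and $\chi_a(u)=(\ell(u)-\log|1-1/a|)/(u-a)$. Then
\begin{equation}\label{eq:H}
 H_3=\int\chi_a\,d\nu_3-\frac{n\ell-\kappa}u-\frac{n\ell+\kappa}{u-1},\qquad
 H_4=\int\chi_a\,d\nu_4-\frac{n\ell-\kappa}u .
\end{equation}
For $\lambda\in(0,1)\setminus\{w,w'\}$,
\begin{equation}\label{eq:three}
\begin{aligned}
 -\Re H_3(\lambda+i0)&=K_3(\lambda)+K_3(1-\lambda),\\
 -\Re H_4(\lambda+i0)&=K_4(\lambda)+K_2(1-\lambda).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $\log u^*=-\ell(u)$ and
\[
 \frac{\phi_a(u^*)}{(1-u)^2}=\chi_{a^*}(u)-\frac{\ell(u)+\log|a|}{u-1},
\]
where the first term is omitted for $a=1$. Also $1/(u^*(1-u)^2)=1/(u-1)-1/u$. Both measures have total mass $2n$, and $\int\log|a|\,d\nu_4=0$. Substitution in \eqref{eq:K} gives \eqref{eq:H}.

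On $(0,1)$ we have $\ell(\lambda+i0)=\log\frac{1-\lambda}\lambda+i\pi$, and hence
\[
 \phi_a(\lambda)+\phi_{1-a}(1-\lambda)+\Re\chi_a(\lambda+i0)=0 .
\]
The images of $\nu_3$ under $a\mapsto1-a$ and $a\mapsto1-1/a$ are $\nu_3$ and $\nu_4$. So the terms in \eqref{eq:three} that involve the measures agree. The remaining terms have denominator $\lambda$ or $\lambda-1$, and they agree by inspection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
For $j=3,4$, integrate $H_jG_j$ around the upper half-plane, indented at $0$, $1$ and the atoms of $\nu_j$ in $(0,1)$. By Lemma \ref{lem:G} and \eqref{eq:H}, the product is $O(|u|^{-3/2})$ at infinity. At $0$ and $1$ it is bounded by a power of the distance with exponent greater than $-1$; here we use that $H_4$ is only logarithmic at $1$. The corresponding arcs contribute nothing in the limit.

At an atom $a\in(0,1)$, the continuation of $H_j$ from above has residue $i\pi\nu_j(\{a\})$. The indentation therefore contributes $\pi^2\nu_j(\{a\})G_j(a)$. Taking real parts,
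\[
 \pi^2\int_{(0,1)}G_j\,d\nu_j=-\int_0^1G_j\Re H_j\,du-\int_{\R\setminus[0,1]}H_j\Re G_j\,du .
\]
Substitute $u=\lambda^*$ on $(-\infty,0)$ and $u=1-\lambda^*$ on $(1,\infty)$. By \eqref{eq:Hsym}, \eqref{eq:three} and Lemma \ref{lem:G}(1),
\[
\begin{aligned}
 2\pi^2pG_3(w)&=2\int_0^1\big(K_3G_3-K_4\Re G_3(\lambda^*)\big)\,d\lambda,\\
 \pi^2qG_4(w)&=\int_0^1\big(K_4G_4+K_2G_2-K_3\Re G_4(\lambda^*)-K_2\Re G_2(\lambda^*)\big)\,d\lambda .
\end{aligned}
\]
Half of the first identity plus the second is \eqref{eq:sum}.

Finally, on $(0,1)$ the functions $\lambda K_3$, $\lambda K_4$, $K_2$ and their $w$-derivatives are $O(1+|\log\lambda|)$, locally uniformly in $w$. By Lemma \ref{lem:G}, this justifies differentiation.
\end{proof}

\section{Comparison with $E_\alpha(i;1/2,1/2)$}\label{sec:square}

In this section, we prove Theorem \ref{thm:main} in the following quantitative form.

\begin{theorem}\label{thm:quant}
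There is an absolute constant $c>0$ such that, for $0.64\le\alpha\le0.86$ and every periodic state,
\[
 \E_\alpha(\psi)\ge E_\alpha(i;1/2,1/2)+c\,(N_2+N_3).
\]
\end{theorem}

Let $\beta=\alpha/\sqrt2$ and $L=\log2$. Since $\Theta_4(i)=\Theta_3(i)/\sqrt2$, \eqref{eq:energy} reads
\begin{equation}\label{eq:excess}
 \E_\alpha(\psi)-E_\alpha(i;1/2,1/2)=\Theta_3(i)\big(G_3(\tfrac12)+\beta G_4(\tfrac12)\big).
\end{equation}
For parameters $\mu_2,\mu_3\ge0$, consider
\[
 \mathcal S=G_3(\tfrac12)+\beta G_4(\tfrac12)-\mu_2\N_2[G_4]-\mu_3\N_3[G_4].
\]
Let $\mathcal K_j$ be the corresponding kernels. That is, $\mathcal K_j$ is $K_j$ with $(p,q,w)=(1,\beta,\frac12)$, minus $\mu_2\N_2+\mu_3\N_3$ applied in the variable $w$ to $K_j$ with $(p,q)=(0,1)$. Theorem \ref{thm:sum} and Lemma \ref{lem:G}(3) give
\begin{equation}\label{eq:S}
 \pi^2\mathcal S=\int_0^1\bigg[\Big(\mathcal K_3+\frac{\mathcal K_4}{\sqrt{1-\lambda}}\Big)d_P
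 +\Big(\mathcal K_3-\frac{\mathcal K_4}{\sqrt{1-\lambda}}\Big)d_M+\frac{\mathcal K_2}{\sqrt\lambda}\,d_X\bigg]\frac{d\lambda}{\Theta_3}.
\end{equation}

The first two coefficients can both be nonnegative near $\lambda=1$ only if $\mathcal K_4(1)=0$. Let $h(w)=-w\log w-w'\log w'$. From \eqref{eq:K} and $\int a\,d\nu_3=n$ we find
\[
 K_4(1)=-2K_2(0),\qquad K_2(0)=-\int a\log|a|\,d\nu_3=\Big(p-\frac q{w'}\Big)h(w),
\]
and $K_2(\lambda)=K_2(0)+O(\lambda\log\lambda)$ as $\lambda\to0$. At $w=\frac12+\epsilon$,
\[
 h(w)/w'=2L+4L\epsilon+(8L-4)\epsilon^2+(16L-8)\epsilon^3+\cdots .
\]
Hence $\mathcal K_4(1)=\mathcal K_2(0)=0$ exactly when $(2\beta-1)L=4(1-L)(\mu_3-\mu_2)$. We use two solutions of this equation:
\[
\begin{aligned}
 &\hbox{(I)}&\beta&=0.45,&\mu_2&=\frac L{40(1-L)}=0.056472\cdots,&\mu_3&=0;\\
 &\hbox{(II)}&\beta&=0.61,&\mu_3&=\frac{11L}{200(1-L)}=0.124239\cdots,&\mu_2&=0.
\end{aligned}
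\]
Put $t=(1-\lambda)/(1+\lambda)$, and define $U$ and $V$ by
\begin{equation}\label{eq:UV}
 \lambda\mathcal K_3=(1+t)^2U(t),\qquad\lambda\mathcal K_4=4t^2V(t).
\end{equation}
By \eqref{eq:inv}, $\lambda\mathcal K_2=(1-t)^2U(-t)$ and $V$ is even. The following signs are verified in Appendix \ref{app}.

\begin{proposition}\label{prop:signs}
In cases {\rm(I)} and {\rm(II)}, for $0<t<1$:
\begin{enumerate}
\item $V(t)>0$ and $U(t)\ge\big(\frac{2t}{1+t}\big)^{3/2}V(t)$;
\item $U(-t)\ge\underline U(t)$, for a continuous nonincreasing function $\underline U$ such that
\[
 \int_0^1\underline U(t)\,t^{1/4}(1-t)^{1/2}\,dt\ge0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Take case (I) or (II). Since $1-\lambda=2t/(1+t)$, Proposition \ref{prop:signs}(1) says that the coefficients of $d_P$ and $d_M$ in \eqref{eq:S} are nonnegative.

For the last term we use $\Theta_3(iy)(1-\lambda)^{1/4}=\Theta_4(2iy)$. In the variable $t$, this term becomes
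\[
 \int_0^1U(-t)\,\chi(t)\,t^{1/4}(1-t)^{1/2}\,dt,\qquad
 \chi=\frac{2^{5/4}d_X(y)}{(1+t)^{3/4}\,\Theta_4(2iy)} .
\]
As $y$ increases, $t$ and $\Theta_4(2iy)$ increase and $d_X$ does not. Thus $\chi$ is nonnegative and nonincreasing in $t$. If $\underline U\ge0$, the integral is nonnegative. Otherwise $\underline U$ has a zero $t_0\in(0,1)$, and $\underline U\chi\ge\chi(t_0)\underline U$ everywhere. The integral is again nonnegative, by Proposition \ref{prop:signs}(2).

So $\mathcal S\ge0$ in both cases. By Lemma \ref{lem:N}, there is an absolute $c'>0$ with
\[
 G_3(\tfrac12)+0.45\,G_4(\tfrac12)\ge c'N_2,\qquad G_3(\tfrac12)+0.61\,G_4(\tfrac12)\ge c'N_3 .
\]
For $0.64\le\alpha\le0.86$ we have $0.452<\beta<0.609$. A convex combination of the two inequalities and \eqref{eq:excess} finish the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
The value of $e(\alpha)$ follows from Theorem \ref{thm:quant}, Lemma \ref{lem:periodic} and $\Theta_3(i)=\sqrt\pi/\Gamma(3/4)^2$. The square state attains it.

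Let $\psi$ be a periodic minimizer. Then $N_2=N_3=0$, so $B_2^{12}=B_3^{12}=0$. With $g=f_1'/f_1-f_2'/f_2$, this means
\[
 f_1(x+\xi)f_2(x-\xi)=f_1(x)f_2(x)\big(1+g(x)\xi+O(\xi^4)\big).
\]
Taking logarithms and comparing the coefficients of $\xi^2$ and $\xi^3$,
\begin{equation}\label{eq:ode}
 (\log f_1f_2)''=-g^2,\qquad g''=2g^3 .
\end{equation}
Hence $(g')^2=g^4+c_0$ for a constant $c_0$. By \eqref{eq:ode}, the zeros of $f_1f_2$ are simple and are the poles of $g$. The residue is $1$ at zeros of $f_1$ and $-1$ at zeros of $f_2$.

Integrating $\Delta\log|\psi_j|$ over a period cell shows that the zeros of each $f_j$ have density one. If $c_0=0$, then $g$ has at most one pole, which is impossible. So $c_0\ne0$, and $g$ is an elliptic function of order two.

Translate a zero of $f_1$ to the origin. Then $y=1/g$ is the unique solution of $y''=2c_0y^3$ with $y(0)=0$ and $y'(0)=1$. Therefore $y(ix)=iy(x)$. The period lattice $\Lambda_0$ of $g$ is thus invariant under multiplication by $i$, so it is square. The second class of poles is invariant as well, so it consists of the centers of the cells.

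We conclude that $f_1$ vanishes exactly on $\Lambda_0$, which has covolume one, and $f_2$ exactly at the centers of its cells. The period lattice of $|\psi_j|$ preserves these zero sets, so it is contained in $\Lambda_0$. The quotient of $\psi_j$ by the corresponding component of the square state is then entire with periodic modulus. It is constant, and of modulus one by the normalization.
\end{proof}

\begin{remark}\rm
The coupling $\alpha=1/\sqrt2$, at which no correction is needed, has a geometric meaning. The function $\frac12\sum_j\Theta_j^3\Phi_j$ is the theta series of a positive self-dual radial measure on $\R^8$. For the square state this is the gluing of the root lattices $D_2$ and $D_6$ to $E_8$. Its value at $i$ is a fixed multiple of $\E_{1/\sqrt2}(\psi)$, so at this one coupling the lower bound can also be deduced from \cite{CKMRV}.
\end{remark}

\section{Comparison with triangular configurations}\label{sec:tri}

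In this section, we prove Theorem \ref{thm:rest}. This is the only place where Theorem B is used.

\begin{proof}[Proof of Theorem \ref{thm:rest}]
By Lemma \ref{lem:periodic}, we may consider periodic states. Complex Gaussians span a dense subspace of the radial Schwartz functions \cite[Lemma 2.2]{CKMRV}. Hence \eqref{eq:modular} gives $\int F\,d\mu=\int\widehat F\,d\tilde\mu$ for all such $F$, in the two cases
\[
 (s,\mu,\tilde\mu)=(1,\ P+M,\ P+M),\qquad(s,\mu,\tilde\mu)=\big(2,\ P,\ \tfrac12(P+M+X)\big).
\]
In each case $\mu(\{0\})=1$ and $\tilde\mu(\{0\})\ge1/s$. Take $F(k)=F_s(k/\sqrt s)$. By Theorem B and Poisson summation,
\[
 \int e^{-\pi|k|^2}d\mu\ge1-F_s(0)+\widehat F_s(0)=\theta(s;e^{i\pi/3}).
\]
Now $\E_\alpha(\psi)=\int e^{-\pi|k|^2}\,d\big((1+\alpha)P+(1-\alpha)M\big)$. It follows that
\[
\begin{aligned}
 e(\alpha)&\ge(1+\alpha)\theta(1;e^{i\pi/3})=E_\alpha(e^{i\pi/3};0,0)\qquad(-1\le\alpha\le0),\\
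 e(1)&\ge2\theta(2;e^{i\pi/3})=E_1(i\sqrt3;1/2,1/2).
\end{aligned}
\]
The last equality is the centered identity of \cite{LW1}. This proves the first assertion.

The function $e$ is concave, and we now know that
\[
 e(0)>1.1595,\qquad e(0.64)>1.7145,\qquad e(1)>2.0084 .
\]
The configurations $(e^{i\pi/3};1/3,1/3)$ and $(i;1/2,1/2)$ give
\[
 \min E_\alpha\le\min\{1.1596+0.9204\alpha,\ 1.1804+0.8347\alpha\}.
\]
Use the first bound on $[0,0.243]$ and the second on $[0.243,1]$. Comparing with the two chords of $e$ at $\alpha=0,\ 0.243,\ 0.64,\ 1$, we find that the ratio exceeds $0.99$ throughout.
\end{proof}

\appendix
\section{Sign estimates for the kernels}\label{app}

Here we prove Proposition \ref{prop:signs}. We write $[\![g]\!]=\frac12\int_{-1}^1g(s)\,ds$, and $Y_j$ for the Taylor coefficients at $t=0$ of a function $Y$. All decimal bounds follow from $0.6931471805<L<0.6931471806$.

Let $Y$ be holomorphic off $(-\infty,-1]\cup[1,\infty)$, of the form
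\[
 Y(t)=t^{-1}y(1/t)\operatorname{artanh}t+(\hbox{a rational function}),
\]
with $y$ rational. We call $y$ the density of $Y$. Suppose that $Y$ is $O(|t|^{m-1})$ at infinity, is at most logarithmic at $\pm1$, and has no poles on the cuts. Then Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
 Y(t)=\sum_{j<m}Y_jt^j+t^m\av{\frac{s^my(s)}{1-st}} .
\end{equation}

We apply this to $U$, $V$ and $W=(U-V)/(1-t)$. They are of the stated form, since $\log\lambda=-2\operatorname{artanh}t$. The condition $\mathcal K_4(1)=0$ and evenness make $V$ regular at $0$. The condition $\mathcal K_2(0)=0$ makes $U$ at most logarithmic at $-1$. Since $\mathcal K_3-\mathcal K_4=O(\log\lambda)$ at $\lambda=0$, the function $W$ is at most logarithmic at $1$.

The only pole of the kernels on the cut is $\lambda=-1$, that is, $t=\infty$. It has order at most $1$ for $\mathcal K_4$. For $\mathcal K_3$ it has order at most $3$ in case (I) and at most $4$ in case (II). So we may take $m=0$ for $V$ and $m=3$ for $U$. For $W$ we may take $m=1$ in case (I) and $m=2$ in case (II).

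\begin{lemma}[Densities and coefficients]\label{lem:dens}
The densities of $U,V,W$ are $\varrho$, $\sigma$ and $s(\sigma-\varrho)/(1-s)$, where
\[
 \varrho=b-\mu_2\frac{r_2}{s^2}-\mu_3\frac{r_3}{s^3},\qquad
 \sigma=\frac12+\frac{4\beta s^2}{9-s^2}+\mu_2\sigma_2+\mu_3\sigma_3,
\]
and
\[
\begin{aligned}
 b&=\frac s{3-s}+\beta\,\frac{3-s}{3+s}=\frac12+\frac{2s^2}{9-s^2}+\Big(\beta-\frac12\Big)\frac{3-s}{3+s},\\
 r_2&=\frac{(1-s)(3-s)(36+30s+22s^2)}{(3+s)^3},\qquad
 \sigma_2=\frac{8s^2(1-s^2)(81+7s^2)}{(9-s^2)^3},\\
 r_3&=\frac{(1-s)(3-s)(216+252s+138s^2+24s^3+42s^4)}{(3+s)^4},\\
 \sigma_3&=\frac{24s^2(1-s^2)(261+182s^2+5s^4)}{(9-s^2)^4}.
\end{aligned}
\]
On $[-1,1]$ we have $r_2,r_3,\sigma_2,\sigma_3\ge0$, $\sigma_3\le\frac{21}8s^2(1-s^2)$ and $\frac12\le\sigma<1$. In case {\rm(I)},
\[
 U_0>0.429,\qquad U_1<0.47,\qquad U_2>-0.166 .
\]
In case {\rm(II)},
\[
\begin{gathered}
 U_0>0.142,\qquad-0.2225<U_1<0,\qquad U_2>2.1976,\qquad U_3>-1.5573,\\
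 V_0<0.6226,\qquad V_2<1/4 .
\end{gathered}
\]
\end{lemma}

\begin{proof}
Read off the coefficient of $\log\lambda$ in \eqref{eq:K}, and put $\lambda=(s-1)/(s+1)$. For $(p,q,w)=(1,0,\frac12)$, the contributions to $\varrho$ and $\sigma$ are $s/(3-s)$ and $1/2$. For $(p,q)=(0,1)$ and $w=\frac12+\epsilon$, they are
\[
 \frac{s(3-s)}{s(3+s)-\delta(1-s)},\qquad\frac{4s^2}{9-s^2+\delta(1-s^2)},
\]
where $\delta=2w'^2/w-1=-6\epsilon+16\epsilon^2-32\epsilon^3+\cdots$. On the powers $1,\delta,\delta^2,\delta^3$, the functional $\N_2$ takes the values $0,22,36,0$, and $\N_3$ takes the values $0,42,228,216$. Expanding the two fractions in $\delta$ gives the stated formulas. The bounds on the densities follow from $9-s^2\ge8$ and from
\begin{equation}\label{eq:quartic}
 216+252s+138s^2+24s^3+42s^4\ge216+252s+114s^2\ge78 .
\end{equation}

Taylor expansion of \eqref{eq:K} at $\lambda=1$, $w=\frac12$ gives
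\[
\begin{aligned}
 U_0&=(2L-1)(1+\beta-6\mu_2-10\mu_3),\\
 U_1&=(4L-3)(1-2\beta)-\mu_2(80-128L)-\mu_3(224-320L),\\
 U_2&=14L-\tfrac{28}3+\beta\big(26L-\tfrac{55}3\big)-\mu_2(844L-578)-\mu_3(2836L-1982).
\end{aligned}
\]
In case (II), \eqref{eq:cauchy} and partial fractions give
\[
\begin{aligned}
 U_3&=[\![s^3\varrho]\!]=(1-2\beta)\big(\tfrac{81}2L-28\big)-\mu_3(13142-18942L),\\
 V_0&=[\![\sigma]\!]=\tfrac12+\beta(6L-4)+\mu_3(612L-424),\\
 V_2&=[\![s^2\sigma]\!]\le\tfrac16+\tfrac\beta{10}+\tfrac{21}8\cdot\tfrac2{35}\,\mu_3 .
\end{aligned}
\]
To six decimals, $(U_0,U_1,U_2)=(0.429237,\ 0.469858,\ -0.165673)$ in case (I). In case (II), $V_0=0.622521$ and
\[
 (U_0,U_1,U_2,U_3)=(0.142006,\ -0.222414,\ 2.197679,\ -1.557264).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}(1)]
Since $\sigma$ is even and positive, $V(t)\ge V_0+V_2t^2$, with $0<V_0<1$ and $V_2>0$. The identity
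\[
 (5-t)^2(1+t)^3-128t=(1-t)^2(25-13t-5t^2+t^3)
\]
shows that $\big(\frac{2t}{1+t}\big)^{3/2}\le1-(1-t)(1-\frac t4)$ on $[0,1]$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 W(t)+\big(1-\tfrac t4\big)V(t)\ge0 .
\end{equation}
By Lemma \ref{lem:dens},
\begin{equation}\label{eq:diff}
 \frac{\sigma-\varrho}{1-s}=\frac{3(\frac12-\beta)}{3-s}
 +\mu_2\frac{s^{-2}r_2+\sigma_2}{1-s}+\mu_3\frac{s^{-3}r_3+\sigma_3}{1-s}.
\end{equation}

In case (I), this expression is nonnegative. Formula \eqref{eq:cauchy} with $m=1$ gives $W\ge W_0=U_0-V_0$. The left side of \eqref{eq:goal} is then at least $U_0-V_0/4>0$.

In case (II), we claim that $s^3$ times \eqref{eq:diff} is nonnegative. For $s\ge0$, we have $r_3/(1-s)\ge27/16$ and $\frac{27}{16}\mu_3>0.165\ge0.33s^3/(3-s)$. For $s\le0$, the first term has the right sign, and \eqref{eq:quartic} gives
\[
 \frac{r_3}{1-s}\ge\frac{3\cdot78}{81}>\frac{21}8\ge\frac{|s^3\sigma_3|}{1-s}.
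\]
This proves the claim. Formula \eqref{eq:cauchy} with $m=2$ and the inequality $1/(1-st)\ge1+st$ now give
\[
 W\ge W_0+W_1t+W_2t^2+W_3t^3,\qquad W_j=\sum_{l\le j}(U_l-V_l).
\]
Hence the left side of \eqref{eq:goal} is at least
\[
\begin{aligned}
 &U_0+\big(U_0+U_1-\tfrac54V_0\big)t+(U_0+U_1+U_2-V_0)t^2\\
 &\qquad+\big(U_0+U_1+U_2+U_3-V_0-\tfrac54V_2\big)t^3\\
 &\quad\ge0.142-0.859t+1.494t^2-0.376t^3 .
\end{aligned}
\]
On $[0,0.4]$ this cubic is at least $0.142-0.859t+1.343t^2$, which has negative discriminant. On $[0.4,1]$ the cubic is increasing. So it is positive on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}(2)]
By \eqref{eq:cauchy},
\[
 U(-t)=U_0-U_1t+U_2t^2-t^3\av{\frac{s^3\varrho}{1+st}} .
\]
In case (II) we have $0<b<1$. Thus $s^3\varrho\le0$ for $s\le0$, and $s^3\varrho\le1$ for $s\ge0$. It follows that $U(-t)\ge U_0+2t^2-t^3>0$, and we take $\underline U=0$.

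In case (I) we have $2/5\le b\le3/4$. For $s\ge0$ this gives $s^3\varrho\le\frac34s^3$. For $s=-a\in[-1,0]$,
\[
 4+24a-r_2(-a)=\frac{a(1-a)(486-108a+46a^2)}{(3-a)^3}\ge0,
\]
and so $s^3\varrho\le a\big(\mu_2(4+24a)-\frac25a^2\big)\le\frac65a$. Therefore
\[
 \av{\frac{s^3\varrho}{1+st}}\le\frac3{32}+\frac35\sum_{j\ge0}\frac{t^j}{j+2},
\]
and $U(-t)$ is bounded below by the decreasing function
\[
 \underline U(t)=0.429-0.47t-0.166t^2-\tfrac3{32}t^3-\tfrac35\big({-t\log(1-t)}-t^2\big).
\]
Normalize $t^{1/4}(1-t)^{1/2}dt$ to a probability measure on $(0,1)$. The means of $t,t^2,t^3$ are $\frac5{11},\frac3{11},\frac{39}{209}$. Differentiating the beta integral, the mean of $-t\log(1-t)$ is
\[
 \frac5{11}\sum_{j\ge0}\Big(\frac1{j+3/2}-\frac1{j+15/4}\Big)
 \le\frac5{11}\Big(\frac23+\frac25+\frac14\sum_{j\ge0}\frac1{(j+3)(j+4)}\Big)=\frac{23}{44}.
\]
The mean of $\underline U$ is thus at least
\[
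 0.429-0.47\cdot\frac5{11}-0.166\cdot\frac3{11}-\frac3{32}\cdot\frac{39}{209}-\frac35\cdot\frac14>0.002 .\qedhere
\]
\end{proof}

\end{document}
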